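\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sC}{\mathcal C}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\HZ}{\mathcal H\mathbb Z}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
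\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}
\title{Inseparable norms of motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Weil restriction along a finite flat radicial morphism extends to an exact tensor functor on motivic spectra, once one divides the target by the spectra supported at points with non-reduced fiber. In degree $p$ this quotient is the complement of the cover in a recollement. The functor multiplies the slice filtration by the degree, and Levine's computation of the $0$th slice of the sphere then gives a norm functor on motives.

We prove a Smith theorem for these norms, and deduce that they detect the mod $p$ motive of a compact spectrum. As applications, purely inseparable Weil restriction preserves stable equivalences and isomorphisms of motives, and we compute the Chow ring of the classifying space of the pseudo-reductive group $R_{K'/K}\GL_n$ for an inseparable extension of degree $p$.
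\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Levine \cite{Levine} describes the slice tower over a perfect field in terms of supports, and shows that the $0$th slice of the sphere spectrum is motivic cohomology. Perfectness is used to stratify a support by smooth subvarieties. Over an imperfect field $K$ of characteristic $p$ this already fails for the closed point $t^p=a$ of $\A^1_K$, with $a\notin K^p$. After inverting $p$ the difficulty disappears, since by Elmanto-Khan \cite{EK} a purely inseparable extension $K'/K$ induces an equivalence $\SH(K)[1/p]\cong\SH(K')[1/p]$. In this paper we look at the part of $\SH(K)$ that is lost on passing to $K'$. It turns out to be the natural target of a multiplicative transfer from $K'$ to $K$.

For a finite \'etale morphism $\pi:B'\to B$, Bachmann-Hoyois \cite{BH} extend the Weil restriction $R=R_{B'/B}$ to a norm functor $\SH(B')\to\SH(B)$; for Chow motives and separable extensions this goes back to Karpenko \cite{Karpenko}. Their unstable construction applies to any finite locally free $\pi$. Their passage to spectra needs $\pi$ to be \'etale, because otherwise the norm of the Thom space of a vector bundle $V$ need not be the Thom space of $R(V)$.

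Suppose that $\pi$ is radicial. The two spaces are then
\[
R(V)/R(V\setminus0)\quad\text{and}\quad R(V)/(R(V)\setminus0),
\]
and they differ by the locus of nonzero sections of $V$ with nilpotent coordinates. This locus has small codimension, but each of its points has a residue field over which the fiber of $\pi$ is not reduced. We call such points \emph{degenerate}, and we let
\[
j^*:\SH(B)\to\SH(B)_\pi
\]
be the quotient by the spectra supported at degenerate points. Our first result (Theorem~\ref{thm:norm}) is that there is a unique colimit-preserving tensor functor
\[
N_\pi:\SH(B')\to\SH(B)_\pi,\qquad N_\pi(X_+)=j^*R(X)_+.
\]
Unlike the \'etale norm, it is exact.

If $\pi$ has degree $p$, the kernel of $j^*$ is exactly $\pi_*\SH(B')$, so that $B'$ behaves like a closed subscheme of $B$, and $\SH(B)_\pi$ like the category of spectra on its complement (Proposition~\ref{prop:kernel}). No smaller kernel identifies the two spaces above (Proposition~\ref{prop:optimal}). For $B=\Spec K$ and $B'=\Spec K(a^{1/p})$, motivic cohomology gives on the quotient a theory $\bar H$ with exact sequences
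\[
\ldots\to H^{m,n}(Y_{B'})\xrightarrow{\tr}H^{m,n}(Y)\to\bar H^{m,n}(Y)\to H^{m+1,n}(Y_{B'})\to\ldots
\]
In particular $\bar H^{0,0}(K)=\Z/p$, and the quotient is not zero.

The functor $N_\pi$ multiplies the slice filtration by the degree of $\pi$. Together with Levine's theorem $s_0\one=\HZ$, this shows that the norm for a simple inseparable extension passes to motives (Theorem~\ref{thm:motives}). One consequence makes no mention of quotient categories: \emph{a morphism of smooth varieties induces an isomorphism of suspension spectra, or of motives, if and only if its Weil restriction along a purely inseparable extension does} (Corollary~\ref{cor:equiv}).

Next we take for $\pi$ a $\mu_p$-torsor. We show that the norm agrees with the pull-back up to a power of an Euler class, uniformly over the standard approximations to $B\mu_p$ (Theorem~\ref{thm:Smith}). It follows that, for a compact spectrum over a perfect field $k$, the norm of its motive along $k(t^{1/p})/k(t)$ vanishes only if the motive vanishes mod $p$ (Theorem~\ref{thm:detect}).

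Finally we make some computations. If $K'/K$ is inseparable of degree $p$ and the motive of $X$ is a finite sum of pure Tate motives, there are exact sequences
\[
0\to\CH^n(X)\to\CH^n(R_{K'/K}X)\to\CH^{n/p}(X)/p\to0,
\]
the last term being zero unless $p$ divides $n$. This gives
\[
\CH^*(BR_{K'/K}\GL_n)=\Z[c_1^p,\ldots,c_n^p]+p\,\Z[c_1,\ldots,c_n].
\]

Several of the ideas have precedents. Full faithfulness of $\pi_*$ for radicial $\pi$ is known, see \cite{CD,EK}. Dividing by a class of varieties without rational points is the idea behind Vishik's isotropic motives \cite{Vishik}. The exactness of a norm modulo transfers, and the Smith theorem, are modeled on the geometric fixed points of the norm of Hill-Hopkins-Ravenel \cite{HHR}. We have not found the stable norm for inseparable morphisms in the literature.

These results are narrower in scope than those of \cite{Levine}. They fall short of the main open questions about the motivic spectral sequence, such as the Beilinson-Soul\'e and $K(\pi,1)$ conjectures, on which we make no progress here.

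\section{Motivic spectra}

\subsection{Notation}
Schemes are noetherian, separated and of finite Krull dimension. $\Sm/B$ is the category of smooth separated $B$-schemes of finite type, and $\SH(B)$ is the stable $\infty$-category of motivic spectra, with product $\otimes$ and unit $\one$. A \emph{tensor functor} is a symmetric monoidal functor.

We omit $\Sigma^\infty$ from the notation. For a vector bundle $V$ on $X\in\Sm/B$ we write $\Th_X(V)=V/(V\setminus0)$; if $X=B$ we write $S^V$, which is an invertible object. We put $\T=S^{\A^1}$ and $\Sigma^{m,n}E=\T^{\otimes n}\otimes E[m-2n]$. The category $\SH(B)$ is generated by the compact objects $\T^{\otimes n}\otimes X_+$, $n\in\Z$.

\subsection{Standard properties}
We use the following facts.

\begin{enumerate}
\item[F1.] \cite[Corollary 2.39]{Robalo} Let $\sC$ be a stable presentably symmetric monoidal $\infty$-category. Restriction along $X\mapsto X_+$ identifies the colimit-preserving tensor functors $\SH(B)\to\sC$ with those tensor functors $h:\Sm/B\to\sC$ which send $\emptyset$ to $0$ and Nisnevich squares to pushouts, invert the projections $X\times\A^1\to X$, and make $\cofib(h(\G_m)\to h(\A^1))$ invertible.
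\item[F2.] \cite{MV} For $f:X\to B$ smooth and $i:Z\to X$ a closed immersion, $X/(X\setminus Z)\cong f_\#i_*\one$. If $Z$ is smooth over $B$, this is the Thom space of the normal bundle, compatibly with the maps from $Z_+$. For a surjective closed immersion $i$, the functors $i^*$ and $i_*$ are inverse equivalences.
\item[F3.] \cite{Ayoub,CD} The functors $f_\#$ for smooth $f$, and $g_*$ for proper $g$, satisfy base change and the projection formula, and $g_*$ has a right adjoint $g^!$. If $g=fi$ with $f$ smooth and $i$ a closed immersion, then
\[
f_\#i_*\one\cong g_*i^*S^{T_f},\qquad g^!E\cong i^!(S^{T_f}\otimes f^*E).
\]
\item[F4.] \cite[Proposition B.3]{BH} An object of $\SH(B)$ is zero if its pull-back to every residue field of $B$ is zero.
\end{enumerate}

\subsection{Slices and motives}
Let $\SH^\eff(B)$ be the localizing subcategory generated by the $X_+$. Over a field $K$, the motivic cohomology spectrum $\HZ$ is the $0$th slice of the sphere. That is, $\one\to\HZ$ is the localization of $\one$ in $\SH^\eff(K)$ away from the tensor ideal $\T\otimes\SH^\eff(K)$. This is proved in \cite{Levine} for perfect $K$ and follows for all $K$ by base change from the prime field \cite{Hoyois}. It makes $\HZ$ an $E_\infty$-ring.

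We write $\DM(K)$ for the category of $\HZ$-modules, $M(X)=\HZ\otimes X_+$ for the motive of $X$, and $\Z(n)[m]=\Sigma^{m,n}\HZ$. For smooth $X$, the group $H^{m,n}(X)=\Hom(X_+,\Sigma^{m,n}\HZ)$ is the higher Chow group $\CH^n(X,2n-m)$ \cite{Voev}. It vanishes if $n<0$ or $m>2n$.

\section{The complement of a radicial cover}

\subsection{Degenerate points}
A \emph{radicial cover} is a radicial morphism $\pi:B'\to B$ which is finite locally free of constant degree $d\ge1$. For a $B$-scheme $Y$ we write $Y'=Y\times_BB'$. The map $Y'\to Y$ is a homeomorphism. In particular, for a field $\kappa$ over $B$, $(\Spec\kappa)'$ is the spectrum of a local $\kappa$-algebra of dimension $d$.

\begin{Def}
A field $\kappa$ over $B$ is \emph{degenerate} for $\pi$ if $(\Spec\kappa)'$ is not reduced. A point of a $B$-scheme is degenerate if its residue field is.

We let $\sN_\pi\subset\SH(B)$ be the localizing subcategory generated by the objects $\T^{\otimes n}\otimes X/(X\setminus Z)$, where $n\in\Z$, $X\in\Sm/B$, and $Z\subset X$ is a closed subset all of whose points are degenerate. We set
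\[
\SH(B)_\pi:=\SH(B)/\sN_\pi.
\]
\end{Def}

An extension of a degenerate field is degenerate, so the generators are stable under $\otimes Y_+$, and $\sN_\pi$ is a tensor ideal. Thus $\SH(B)_\pi$ is presentably symmetric monoidal. The quotient functor $j^*$ is a tensor functor, with a fully faithful right adjoint $j_*$. Pull-back along a morphism $C\to B$ takes $\sN_\pi$ into $\sN_{\pi_C}$, and so passes to the quotients.

\begin{ex}\label{ex:simple}
Let $K$ be a field of characteristic $p$, let $a\in K\setminus K^p$, and let $q>1$ be a power of $p$. An extension $\kappa$ of $K$ is degenerate for $K(a^{1/q})/K$ if and only if $a\in\kappa^p$. Hence the quotient of $\SH(K)$ does not depend on $q$.
\end{ex}

\subsection{Covers of prime degree}

\begin{lem}\label{lem:ff}
For a radicial cover $\pi$, the functor $\pi_*$ is fully faithful. Its essential image is the localizing tensor ideal of all $E$ with $E\otimes\cofib(\one\to\pi_*\one)=0$.
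\end{lem}

\begin{proof}
Let $p_1,p_2$ be the projections of $B'\times_BB'$ and let $\Delta$ be the diagonal. By proper base change, the counit $\pi^*\pi_*\to\id$ is the map $p_{1*}p_2^*\to p_{1*}\Delta_*\Delta^*p_2^*$. Since $\pi$ is radicial, $\Delta$ is a surjective closed immersion, so this map is an isomorphism by F2. An object $E$ is therefore in the image of $\pi_*$ if and only if $E\to\pi_*\pi^*E=E\otimes\pi_*\one$ is an isomorphism.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $\pi$ be a radicial cover of prime degree $p$.
\begin{enumerate}
\item $\sN_\pi$ is the essential image of $\pi_*$.
\item There is a natural cofiber sequence $\pi_*\pi^!E\to E\to j_*j^*E$.
\item If $\pi^*E=0$ and $j^*E=0$, then $E=0$.
\item An object of $\SH(B)_\pi$ is zero if its pull-back to every non-degenerate residue field of $B$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F=\cofib(\one\to\pi_*\one)$. Let $\kappa$ be a degenerate field over $B$. The ring of $(\Spec\kappa)'$ is a local $\kappa$-algebra of dimension $p$ and of length greater than $1$. Its dimension is its length times the degree of its residue field, so the residue field is $\kappa$. By base change and F2, the pull-back of $F$ to $\kappa$ is zero.

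Now let $f:X\to B$ be smooth and let $i:Z\to X$ be a closed subscheme whose points are all degenerate. By F4 we have $(fi)^*F=0$. The projection formulas give
\[
X/(X\setminus Z)\otimes F\cong f_\#i_*(fi)^*F=0.
\]
By Lemma~\ref{lem:ff}, $\sN_\pi$ lies in the image of $\pi_*$.

Conversely, $B'$ is a closed subscheme of the vector bundle $V=\Spec\operatorname{Sym}(\pi_*\sO)$ over $B$. Each point of $B'$ is degenerate, since the fiber of $\pi$ over its residue field is local, of degree $p$, and has a rational point. By F3,
\[
\pi_*\one\otimes S^V\cong V/(V\setminus B')\in\sN_\pi.
\]
So $\pi_*\one$ is in $\sN_\pi$, and so is each $\pi_*E=\pi_*E\otimes\pi_*\one$. This proves (1).

As $\pi_*$ is fully faithful, the cofiber of $\pi_*\pi^!E\to E$ is right orthogonal to the image of $\pi_*$, which gives (2). If $j^*E=0$ then $E\cong\pi_*\pi^*E$, which gives (3). For (4), $j^*E$ vanishes if and only if $E\otimes F$ does. This may be checked at the residue fields of $B$, and $F$ vanishes at the degenerate ones.
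\end{proof}

\section{The norm functor}

We fix a radicial cover $\pi:B'\to B$ of degree $d$.

\subsection{Weil restriction}
For $X\in\Sm/B'$, let $R(X)$ be the functor on $B$-schemes with $R(X)(Y)=X(Y')$. The functor $R$ preserves fiber products and the final object, and $R(\emptyset)=\emptyset$. If $V$ is a vector bundle of rank $r$ on $X$, then $R(V)$ is a vector bundle of rank $dr$ on $R(X)$.

\begin{lem}\label{lem:Weil}
$R$ is a functor $\Sm/B'\to\Sm/B$, and it takes Nisnevich squares to Nisnevich squares.
\end{lem}

\begin{proof}
Since $Y'\to Y$ is always a homeomorphism, $R$ takes open immersions to open immersions and open covers to open covers. Representability by a scheme of finite type thus reduces to the affine case. For that case, and for the fact that $R$ preserves closed immersions, see \cite[\S7.6]{BLR}. In particular $R(X)$ is separated. By the infinitesimal criteria, $R$ preserves smooth morphisms and \'etale morphisms.

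Let $U\subset X$ be open, and let $W\to X$ be \'etale and an isomorphism over $(X\setminus U)_{\rm red}$. A $\kappa$-point of $R(X)\setminus R(U)$ is a map $(\Spec\kappa)'\to X$ sending the unique point outside $U$. On the reduced subscheme this map lifts uniquely to $W$. As $W\to X$ is \'etale, the map itself lifts uniquely. Hence the \'etale map $R(W)\to R(X)$ is bijective on field-valued points over $R(X)\setminus R(U)$, and so is an isomorphism there.
\end{proof}

\begin{lem}\label{lem:Thom}
Let $V$ be a vector bundle on $X\in\Sm/B'$. The map
\[
R(V)/R(V\setminus0)\to\Th_{R(X)}(R(V))
\]
becomes an isomorphism in $\SH(B)_\pi$.
\end{lem}

\begin{proof}
Put $Y=R(V)\setminus0$. It contains $R(V\setminus0)$ as an open subscheme, with closed complement $Z$, say. The fiber of our map is $Y/(Y\setminus Z)$.

A $\kappa$-point of $Z$ consists of a map $g:(\Spec\kappa)'\to X$ and a nonzero section of $g^*V$ which vanishes in the residue field. There is no such section if $(\Spec\kappa)'$ is reduced. So all points of $Z$ are degenerate, and $Y/(Y\setminus Z)$ is in $\sN_\pi$.
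\end{proof}

\subsection{The construction}

\begin{thm}\label{thm:norm}
The tensor functor $X\mapsto j^*R(X)_+$ on $\Sm/B'$ extends uniquely to a colimit-preserving tensor functor
\[
N_\pi:\SH(B')\to\SH(B)_\pi.
\]
It has the following properties.
\begin{enum erate}
\item $N_\pi(\Th_X(V))\cong j^*\Th_{R(X)}(R(V))$.
\item $N_\pi$ commutes with pull-back along any morphism $C\to B$.
\item For each $n\in\Z$, $N_\pi$ takes $\T^{\otimes n}\otimes\SH^\eff(B')$ into the localizing subcategory generated by $j^*(\T^{\otimes dn}\otimes\SH^\eff(B))$.
\end{enumerate}
\end{thm}

\begin{proof}
We check the conditions of F1. Nisnevich squares go to pushouts by Lemma~\ref{lem:Weil}. The map $R(X\times\A^1)\to R(X)$ is a vector bundle, so it becomes an isomorphism. By Lemma~\ref{lem:Thom}, the image of $\T$ is $j^*S^{R(\A^1)}$, which is invertible. This gives existence and uniqueness.

Assertion (1) is Lemma~\ref{lem:Thom}. Weil restriction commutes with base change, so (2) follows from the uniqueness in F1. For (3), we have
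\[
N_\pi(\T^{\otimes n}\otimes X_+)\cong j^*\bigl((S^{R(\A^1)})^{\otimes n}\otimes R(X)_+\bigr).
\]
The object in parentheses lies in $\T^{\otimes dn}\otimes\SH^\eff(B)$, by Mayer-Vietoris for a finite open cover of $B$ trivializing $R(\A^1)$.
\end{proof}

In degree $p$, the quotient is forced by property (1).

\begin{prop}\label{prop:optimal}
Suppose that $d=p$ is prime. Let $\Psi:\SH(B)\to\sC$ be a colimit-preserving tensor functor of stable $\infty$-categories which inverts the map $R(\A^1)/R(\G_m)\to S^{R(\A^1)}$. Then $\Psi$ factors through $\SH(B)_\pi$.
\end{prop}

\begin{proof}
Let $Q$ be the fiber of this map. It lies in $\sN_\pi$, so $Q\cong\pi_*\pi^*Q$ by Proposition~\ref{prop:kernel}. The ideal $I$ of the diagonal in $B'\times_BB'$ is nilpotent, and is a vector bundle of rank $p-1$ on $B'$. After base change to $B'$, the schemes $R(\A^1)$ and $R(\G_m)$ become $\A^1\times I$ and $\G_m\times I$. By excision,
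\[
\pi^*Q\cong\T\otimes(I\setminus0)_+.
\]

The objects $E\in\SH(B')$ with $\Psi\pi_*E=0$ form a localizing tensor ideal, by the projection formula and because $\pi^*$ is essentially surjective. This ideal contains $(I\setminus0)_+$. If $I$ is trivial on an open $U\subset B'$, then $U_+$ is a retract of $U_+\otimes(I\setminus0)_+$, so the ideal contains $U_+$. By Mayer-Vietoris it contains $\one$. Hence $\Psi$ kills the image of $\pi_*$.
\end{proof}

\section{Norms of motives}

In this section $K$ is a field of characteristic $p$, and $a\in K\setminus K^p$. We fix a power $q>1$ of $p$ and put
\[
K_1=K(a^{1/p}),\qquad K'=K(a^{1/q}).
\]
We let $\pi$ be the cover given by $K'$, and write $N=N_\pi$. Using a basis of $K'$ over $K$, we have
\begin{equation}\label{eq:twist}
N(\Sigma^{m,n}E)\cong\Sigma^{m+2(q-1)n,\,qn}N(E).
\end{equation}

\subsection{Cohomology modulo transfers}
For $Y\in\Sm/K$, set
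\[
\bar H^{m,n}(Y):=\Hom(j^*Y_+,j^*\Sigma^{m,n}\HZ).
\]
These groups form an algebra over $H^{*,*}(Y)$.

\begin{lem}\label{lem:les}
There is a long exact sequence
\[
\ldots\to H^{m,n}(Y_{K_1})\xrightarrow{\tr}H^{m,n}(Y)\to\bar H^{m,n}(Y)\to H^{m+1,n}(Y_{K_1})\to\ldots
\]
where $\tr$ is the push-forward. In particular, $\bar H^{m,n}(Y)=0$ for $n<0$, and
\[
\bar H^{2n,n}(Y)=\CH^n(Y)/\tr\,\CH^n(Y_{K_1}).
\]
\end{lem}

\begin{proof}
Let $\pi_1$ be the cover given by $K_1$. By Example~\ref{ex:simple} and Proposition~\ref{prop:kernel}, $j_*j^*\HZ$ is the cofiber of $\pi_{1*}\pi_1^!\HZ\to\HZ$.

Embed $\Spec K_1$ in $\P^1_K$ as the point $t^p=a$. By F3, the theory represented by $\pi_{1*}\pi_1^!\HZ$ is the cohomology with supports $H^{m+2,n+1}_{Y_{K_1}}(\P^1_Y)$. The map to $H^{m,n}(Y)$ forgets supports and pushes forward along $\P^1_Y\to Y$. The localization theorem for higher Chow groups \cite{Bloch} identifies the group with $H^{m,n}(Y_{K_1})$, and the map with $\tr$. The last two assertions follow from the vanishing of motivic cohomology for $n<0$ and for $m>2n$.
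\end{proof}

\subsection{The main result}
Let $\DM(K)_\pi$ be the category of $j^*\HZ$-modules in $\SH(K)_\pi$.

\begin{thm}\label{thm:motives}
There is a unique map of $E_\infty$-rings $N(\HZ)\to j^*\HZ$. It induces a colimit-preserving tensor functor
\[
N^{\rm mot}:\DM(K')\to\DM(K)_\pi
\]
with $N^{\rm mot}(\HZ\otimes E)\cong j^*\HZ\otimes N(E)$. In particular,
\[
N^{\rm mot}M(X)\cong j^*M(R(X)),\qquad N^{\rm mot}(\Z(1)[2])\cong j^*\Z(q)[2q].
\]
\end{thm}

\begin{proof}
Let $G$ be the right adjoint of the restriction of $N$ to $\SH^\eff(K')$. Then $A:=G(j^*\HZ)$ is an $E_\infty$-ring in $\SH^\eff(K')$, and ring maps $N(\HZ)\to j^*\HZ$ are the same as ring maps $\HZ\to A$. By \eqref{eq:twist},
\[
\Hom(\Sigma^{m,1}X_+,A)=\bar H^{-m-2(q-1),\,-q}(R(X)),
\]
which is zero by Lemma~\ref{lem:les}. So $A$ is right orthogonal to $\T\otimes\SH^\eff(K')$.

Localization away from this tensor ideal is symmetric monoidal, and it takes $\one$ to $\HZ$. The space of ring maps $\HZ\to A$ is therefore the space of ring maps $\one\to A$, which is contractible. We now put
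\[
N^{\rm mot}(M):=j^*\HZ\otimes_{N(\HZ)}N(M).
\]
The stated formulas follow from Theorem~\ref{thm:norm}.
\end{proof}

Applying $N^{\rm mot}$ to morphisms gives additive maps
\[
N:H^{m,n}(X)\to\bar H^{m+2(q-1)n,\,qn}(R(X)).
\]
Since $R$ preserves diagonals, these maps take products of cycle classes to products. Thus we have a ring homomorphism
\[
N:\CH^*(X)/p\to\CH^{q*}(R(X))/\tr,
\]
the inseparable counterpart of the Weil transfer of \cite{Karpenko}.

\subsection{Equivalences}

\begin{lem}\label{lem:jets}
Suppose that $q=p$. For $X\in\Sm/K'$, the canonical map $R(X)_{K'}\to X$ is a composition of torsors under vector bundles. Hence $\pi^*R(X)_+\cong X_+$, naturally in $X$.
\end{lem}

\begin{proof}
We have $K'\otimes_KK'=K'[\epsilon]/(\epsilon^p)$, with $\epsilon$ generating the ideal of the diagonal. So the points of $R(X)_{K'}$ over a $K'$-scheme $Y$ are the maps $Y[\epsilon]/(\epsilon^p)\to X$ over the second copy of $K'$. Reducing modulo $\epsilon^i$, for $i=p,\ldots,1$, gives a tower from $R(X)_{K'}$ to $X$. As $X$ is smooth, each step is a torsor under the pull-back of $T_X$.
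\end{proof}

\begin{cor}\label{cor:equiv}
Let $L/K$ be a finite purely inseparable extension, and let $f$ be a morphism in $\Sm/L$. Then $f$ induces an isomorphism in $\SH(L)$ if and only if $R_{L/K}(f)$ induces an isomorphism in $\SH(K)$. The same holds with $\DM$ in place of $\SH$.
\end{cor}

\begin{proof}
By transitivity of Weil restriction we may assume that $L/K$ has degree $p$. Let $C$ be the cofiber of $f_+$ and $D$ the cofiber of $R(f)_+$. Then $\pi^*D\cong C$ by Lemma~\ref{lem:jets}, and $j^*D\cong N(C)$ since $N$ is exact. By Proposition~\ref{prop:kernel}(3), $C=0$ if and only if $D=0$.

For motives, use $\pi^*(\HZ\otimes D)\cong\HZ\otimes C$ and $j^*(\HZ\otimes D)\cong N^{\rm mot}(\HZ\otimes C)$ in the same way.
\end{proof}

\section{Smith theory}

In this section $k$ is a perfect field of characteristic $p$.

\subsection{The diagonal}
Let $\mu_p$ act on $B'_m:=\A^m_k\setminus0$ by scalars. The quotient $B_m$ is the complement of the zero section in $\sO(-p)$ over $\P^{m-1}$, and $\pi_m:B'_m\to B_m$ is a radicial cover of degree $p$. Let $L$ be the pull-back of $\sO(1)$ to $B_m$. Then $\pi_m^*L$ and $L^p$ are trivial, and
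\[
R(\A^1)=\A^1\oplus\rho,\qquad\rho:=L\oplus L^2\oplus\ldots\oplus L^{p-1}.
\]
Let $e:\one\to S^\rho$ be the map given by the zero section.

On any one $B_m$ the map $e$ is nilpotent, so we must treat all $m$ at once. Let $\sC_m\subset\SH(B_m)_{\pi_m}$ be the thick subcategory generated by the images of the compact objects. Put $\sC=\prod_m\sC_m$, and let $\sJ\subset\sC$ be the thick tensor ideal generated by $(\cofib(e))_m$. On compact objects of $\SH(k)$ we have two exact tensor functors with values in $\sC$:
\[
c(E):=(j^*E_{B_m})_m,\qquad P(E):=(N_{\pi_m}(E_{B'_m}))_m.
\]
For $X\in\Sm/k$, the adjunction maps $\delta:X_{B_m}\to R(X_{B'_m})$ are natural in $X$ and compatible with products. They give a map of tensor functors $\delta:c(X_+)\to P(X_+)$ on $\Sm/k$.

\begin{thm}\label{thm:Smith}
The map $\delta$ extends to an isomorphism $c\cong P$ of functors to $\sC/\sJ$.
\end{thm}

\begin{proof}
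Both functors extend to colimit-preserving tensor functors $\SH(k)\to\operatorname{Ind}(\sC/\sJ)$. By F1, it suffices to show that $\delta$ is an isomorphism in $\sC/\sJ$ for each $X\in\Sm/k$. By Mayer-Vietoris we may assume that there is an \'etale map $g:X\to\A^n$. We write $RX$ for $R(X_{B'_m})$; each step below is carried out for all $m$ simultaneously.

The map $R(g):RX\to\A^n\oplus\rho^{\oplus n}$ is \'etale. Let $s:RX\to\rho^{\oplus n}$ be its second component. A $Y$-point of the zero scheme of $s$ is a map $Y\to\A^n$ together with a lifting to $X$ of its restriction to $Y'$. Since $g$ is \'etale and $Y'\to Y$ is a universal homeomorphism, this lifting descends uniquely to $Y$. Thus $\delta$ identifies $X_{B_m}$ with the zero scheme of $s$, and its normal bundle is $\rho^{\oplus n}$.

Let $U$ be the complement of this zero scheme. By F2 we have a cofiber sequence
\[
U_+\to RX_+\to X_+\otimes S^{\rho^{\oplus n}},
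\]
and the composition of $\delta$ with the second map is $\id\otimes e^{\otimes n}$. This composition is an isomorphism modulo $\sJ$. The graph of $s$ makes $U_+$ a retract of $U_+\otimes(\rho^{\oplus n}\setminus0)_+$, and $(\rho^{\oplus n}\setminus0)_+$ is the fiber of $e^{\otimes n}$. Hence $(j^*U_+)_m$ lies in $\sJ$, and $\delta$ is an isomorphism modulo $\sJ$.
\end{proof}

\subsection{The detection theorem}

\begin{thm}\label{thm:detect}
Put $K=k(t)$ and $K'=k(t^{1/p})$. Let $E$ be a compact object of $\SH(k)$, and let $M=\HZ\otimes E$ be its motive. Then $N^{\rm mot}(M_{K'})=0$ if and only if $p$ acts invertibly on $M$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:les}, $\bar H^{0,0}(K)=\Z/p$, so $p$ acts as zero on every object of $\DM(K)_\pi$. If $p$ is invertible on $M$, it is also invertible on $N^{\rm mot}(M_{K'})$, which must then vanish.

Conversely, suppose that $j^*\HZ\otimes N(E_{K'})=0$. Let $\kappa$ be a non-degenerate residue field of $B_m$. The fiber of $\pi_m$ over $\kappa$ is $\Spec\kappa(a^{1/p})$ for some $a\in\kappa\setminus\kappa^p$. As $k$ is perfect, $a$ is transcendental over $k$, so this fiber is a base change of $K'/K$. Theorem~\ref{thm:norm}(2) and Proposition~\ref{prop:kernel}(4) now give
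\[
j^*\HZ\otimes N_{\pi_m}(E_{B'_m})=0\quad\text{for all }m.
\]

Consider the objects $(A_m)$ of $\sC$ for which there is an $n$, independent of $m$, such that $e^{\otimes n}$ becomes zero on tensoring with $j^*\HZ\otimes A_m$. For a map from $\one$ to an invertible object of a tensor triangulated category, the objects on which it is nilpotent form a thick tensor ideal containing its cofiber \cite[\S2]{Balmer}. So our objects form a thick tensor ideal of $\sC$ containing $\sJ$. It contains $P(E)$, hence also $c(E)$, by Theorem~\ref{thm:Smith}. Thus for some $n$ and all $m$, the map
\[
e^{\otimes n}\otimes\id:M_{B_m}\to S^{\rho^{\oplus n}}\otimes M_{B_m}
\]
is killed by $j^*$. By Proposition~\ref{prop:kernel}(2), it factors through an object of the form $\pi_{m*}F$.

Let $e_L:\one\to S^L$ be the zero section. It vanishes on tensoring with $\pi_{m*}F$, by the projection formula and because $\pi_m^*L$ is trivial. Therefore $e_L\otimes e^{\otimes n}\otimes\id_M=0$ in $\SH(B_m)$.

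Put $x=c_1(L)$. Since $px=0$, the Euler class of $\rho$ is $(p-1)!\,x^{p-1}=-x^{p-1}$. Let $\iota:E\to M$ be the unit map and put $r=n(p-1)+1$. By the Thom isomorphism,
\[
x^r\iota=0\quad\text{in }\Hom(E\otimes B_{m+},\Sigma^{2r,r}M).
\]
Take $m>r$. By the Gysin sequence for $B_m\to\P^{m-1}$, the class $x^r\iota$ on $E\otimes\P^{m-1}_+$ is a multiple of $px$. The $M$-cohomology of $E\otimes\P^{m-1}_+$ is the direct sum of the groups $x^i\cdot M^{*,*}(E)$, $0\le i<m$. Comparing coefficients of $x^r$ shows that $\iota$ is divisible by $p$ in $\Hom(E,M)$. This group is the endomorphism ring of $M$ in $\DM(k)$, with $\iota$ as the identity. So $p$ is invertible on $M$.
\end{proof}

\section{Computations}

We return to the notation $K\subset K_1\subset K'$, $[K':K]=q$, of Section 4.

\subsection{Split Tate motives}

\begin{thm}\label{thm:Chow}
Let $X\in\Sm/K'$ be such that $M(X)$ is a finite sum of motives $\Z(n_i)[2n_i]$.
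\begin{enumerate}
\item The norm is a ring isomorphism $\CH^*(X)/p\cong\CH^*(R(X))/\tr$ which multiplies degrees by $q$.
\item The push-forward $\CH^*(R(X)_{K_1})\to\CH^*(R(X))$ is injective.
\item If $q=p$, there are exact sequences
\[
0\to\CH^n(X)\to\CH^n(R(X))\to\CH^{n/p}(X)/p\to0,
\]
where the last group is zero if $p\nmid n$.
\end{enumerate}
\end{thm}

\begin{proof}
The decomposition of $M(X)$ is given by classes $x_i\in\CH^{n_i}(X)$, which form a $\Z$-basis of $\CH^*(X)$. Applying $N^{\rm mot}$, we find that the classes $N(x_i)$ form a basis of $\bar H^{*,*}(R(X))$ over $\bar H^{*,*}(K)$.

The motivic cohomology of a field vanishes in bidegree $(m,n)$ for $m>n$. In weight $0$ it is $\Z$, in degree $0$, and there $\tr$ is multiplication by $p$. By Lemma~\ref{lem:les}, $\bar H^{2n,n}(K)$ is $\Z/p$ for $n=0$ and is zero otherwise. This proves (1).

In the same way, $\bar H^{2n-1,n}(K)$ is a quotient of $K^\times$ for $n=1$ and is zero otherwise. Hence $\bar H^{2n-1,n}(R(X))$ is spanned by products $u\cdot N(x_i)$ with $u\in K^\times$. Each $N(x_i)$ lifts to $\CH^*(R(X))$, so the map
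\[
H^{2n-1,n}(R(X))\to\bar H^{2n-1,n}(R(X))
\]
is onto. Now (2) follows from the exact sequence of Lemma~\ref{lem:les}. Assertion (3) follows from (1), (2) and Lemma~\ref{lem:jets}.
\end{proof}

\begin{ex}
For $X=\P^n$ we get
\[
\CH^*(R(\P^n))/\tr\cong\F_p[c]/(c^{n+1}),\qquad\deg c=q.
\]
Thus the single category $\SH(K)/\pi_{1*}\SH(K_1)$ contains projective spaces with cells $\T^{\otimes qi}$, $0\le i\le n$, for every power $q$ of $p$.
\end{ex}

\subsection{A classifying space}
We use Totaro's definition \cite{Totaro} of the Chow ring of the classifying space of an affine algebraic group.

\begin{cor}
Suppose that $q=p$, and let $G=R_{K'/K}\GL_n$. Base change to $K'$ identifies $\CH^*(BG)$ with the subring
\[
\Z[c_1^p,\ldots,c_n^p]+p\,\Z[c_1,\ldots,c_n]\ \subset\ \Z[c_1,\ldots,c_n]=\CH^*(B\GL_n).
\]
\end{cor}

\begin{proof}
Let $U$ be the $K'$-variety of $m\times n$ matrices of rank $n$, and let $\Gr=U/\GL_n$. Then $R(U)$ is open in a representation of $G$. Its complement has codimension $m-n+1$, as one sees after base change to $K'$. Since $R$ preserves open covers, $R(U)\to R(\Gr)$ is a Zariski locally trivial $G$-torsor. So in any given range of degrees, and for $m$ large, we have
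\[
\CH^*(BG)=\CH^*(R(\Gr)),\qquad\CH^*(\Gr)=A:=\Z[c_1,\ldots,c_n].
\]
The motive of $\Gr$ is a finite sum of pure Tate motives, so Theorem~\ref{thm:Chow} applies.

By Lemma~\ref{lem:jets}, base change is a ring map $r:\CH^*(BG)\to A$. We have $r\circ\tr=p$, since $\Spec K'\otimes_KK'$ is the diagonal with multiplicity $p$. Hence $r$ maps the image of $\tr$ isomorphically onto $pA$, and induces a map
\[
\bar r:\CH^*(BG)/\tr\to A/p.
\]

Let $\gamma$ be the tautological bundle on $\Gr$. After base change to $K'$, the bundle $R(\gamma)$ is filtered by the powers of $\epsilon$, with $p$ quotients isomorphic to the pull-back of $\gamma$. So $r$ sends its total Chern class to
\[
(1+c_1+\ldots+c_n)^p\equiv1+c_1^p+\ldots+c_n^p\pmod p.
\]
Thus the image of $\bar r$ contains $\F_p[c_1^p,\ldots,c_n^p]$. By Theorem~\ref{thm:Chow}(1), the source of $\bar r$ has the same finite dimension as this ring in each degree. Therefore $\bar r$ is injective, with exactly this image, which completes the proof.
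\end{proof}

\end{document}
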